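# Intractability of the likelihood for correlation-based max-stable models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Statistical methods for max-stable models are usually designed to avoid the likelihood. We show that, in the worst case, no better formula or better model can make the likelihood tractable. We consider all max-stable families that, like the Schlather and Brown–Resnick models, are indexed consistently by correlation matrices. Either such a family ignores the correlation matrix, or its likelihood is intractable: unless NP ⊂ P/poly, no polynomial-time algorithm can tell which of two parameter values has the larger likelihood, even when the likelihood ratio is exponential in the number of sites. We first establish a general criterion for intractability and then apply it to max-stable laws. The criterion also shows that, among all correlation-indexed families without a nugget, only mixtures of Gaussian copulas can have tractable likelihoods for threshold exceedances.

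## 1 Introduction

Max-stable laws describe the joint behavior of maxima at several sites. Their cumulative distribution functions (CDFs) are easy to approximate, but their densities are sums over all partitions of the sites. Direct evaluation stops at about a dozen sites (Castruccio et al. 2016). This has led to composite likelihood (Padoan et al. 2010), CRPS M-estimation (Yuen and Stoev 2014), stochastic EM (Huser et al. 2019) and neural estimators (Lenzi et al. 2023). It is also one of the arguments for abandoning max-stable models (Huser et al. 2025).

A long sum is not a proof of intractability. The logistic density has just as many terms, and a recursion evaluates it quickly (Shi 1995). One may therefore hope for a max-stable model that has both the flexibility of a Gaussian process and a tractable likelihood. In this paper we show that there is none. Flexibility will mean the following.

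**Definition 1.** A *correlation model* is a family of laws $P_R$ on $\mathbb R^d$, indexed by the positive definite correlation matrices $R$ of all sizes $d$, with two properties:

(i) If $X\sim P_R$, every subvector of $X$, in any order, has the law indexed by the corresponding submatrix of $R$.

(ii) The bivariate law $P_\rho$ is weakly continuous in $\rho\in(-1,1)$.

No formula or latent structure is assumed. The recorded data $Z$ will be either $X$ itself or the *exceedance pattern* $(\mathbf 1\{X_u>x_0\})_{u\le d}$. We write $f_R$ for the density of $Z$ with respect to $\lambda^{\otimes d}$, where $\lambda$ is Lebesgue or counting measure.

**Definition 2.** The *comparison problem with margin* $c>0$ is as follows. We are given rational $d\times d$ matrices $R_0,R_1$ and data $z$ such that
$$f_{R_i}(z)>e^{cd}f_{R_{1-i}}(z)$$
for one $i\in\{0,1\}$, and must find $i$. The likelihood is *intractable* if, for some $c>0$, a polynomial-time algorithm for this problem would imply NP ⊂ P/poly.

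The algorithm may be randomized with error probability $1/3$, and may fail on a null set of $z$. It reads real data digit by digit, and needs to run in polynomial time only for data in any fixed compact set. The inclusion NP ⊂ P/poly would collapse the polynomial hierarchy and is widely believed to be false. Intractability rules out approximating the log-likelihood within $cd/2$. It also rules out maximum likelihood and posterior sampling when the parameter takes only two values.

Our main result, Theorem 3, says that a max-stable correlation model either does not depend on $R$ or has an intractable likelihood. Theorem 2 goes beyond max-stability and singles out the Gaussian copula.

Earlier complexity results on extremes concern other questions. Wang and Stoev (2011) connect conditional sampling of max-linear models with set cover, and Janßen et al. (2023) prove that realizing a tail dependence matrix is NP-complete. Close in spirit is the work of Fotakis et al. (2021), who show that estimating a Gaussian mean from coarse data is tractable for convex cells and NP-hard for certain non-convex ones. Our reduction borrows the linear encoding of label cover and its decoding from Guruswami et al. (2016) and Briët et al. (2017). It uses mean-field blocks, as Galanis et al. (2024) do for Ising models. The new difficulty is that the model is arbitrary and unknown to the reduction.

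Section 2 reviews max-stable models and gives a Gaussian representation of all correlation models. Section 3 states the general results, and Section 4 specializes them to max-stable laws. Sections 5 and 6 contain examples and a discussion of scope. The longer proofs are in the Appendix.

## 2 Max-stability and correlation models

### 2.1 Max-stable models

A max-stable vector with standard 1-Fréchet margins has CDF $e^{-V(x)}$, where $V(rx)=V(x)/r$. Consequently, if $X'$ and $X''$ are independent copies of $X$, then
$$X\overset d=(X'\vee X'')/2. \tag{1}$$
A correlation model is *max-stable* if every $P_R$ is such a law. Its extremal coefficient is $\vartheta(\rho)=V_\rho(1,1)$.

- *(Spectrally Gaussian models)* Take $V_R(x)=\mathbb E\max_u h(w_u)/x_u$, where $w\sim N(0,R)$, $h\ge0$ and $\mathbb Eh(w_1)=1$. This includes the models of Schlather (2002) and Opitz (2013).
- *(Variogram models)* A family indexed by variogram matrices, such as Brown–Resnick (Kabluchko et al. 2009), contains the correlation model with variogram $\sigma^2(\mathbf 1\mathbf 1^\top-R)$. Intractability of this subfamily passes to the whole family.

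### 2.2 Representation of correlation models

Let $\gamma$ be the standard Gaussian measure on $\Omega=\mathbb R^{\mathbb N\times\mathbb N}$. We say that coordinate $(p,j)$ has *order* $p$. Let $\mathcal H=\ell^2(\mathbb N\times\mathbb N)$, and let $\mathcal H_1$ be its subspace of order one.

For a possibly singular correlation matrix $R$, let $G_1^R,\dots,G_d^R$ be jointly Gaussian elements of $\Omega$, each with law $\gamma$. Different coordinates are independent, and coordinate $(p,j)$ has covariance matrix $(R_{uv}^p)$. Throughout, $\alpha$ is a random element independent of these vectors.

Let $\mathbb S$ be the unit sphere of $\ell^2$. A model has *no nugget* if there is a stochastically continuous field on $\mathbb S$ whose law at any linearly independent points with Gram matrix $R$ is $P_R$.

**Proposition 1.** *Let $(P_R)$ be a correlation model.*

*(i) Fix $r_0\ge0$ and $r_1>0$ with $r_0+r_1<1$, and put $R^*=r_0\mathbf 1\mathbf 1^\top+r_1R+(1-r_0-r_1)I$. There is a probability kernel $K$ such that, for all correlation matrices $R$, singular or not,*
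$$P_{R^*}=\mathbb E\bigotimes_{u=1}^dK(\alpha,G_u^R;\cdot).$$

*(ii) If there is no nugget, there is a measurable $F$ such that $P_R$ is the law of $(F(\alpha,G_u^R))_{u\le d}$ for all $R$.*

This is a pointwise form of Kallenberg's (1995) representation of rotatable functionals, and we do not claim it as new. A direct proof is given in Appendix A.2.

## 3 Intractability for general correlation models

A *latent form* of the likelihood is a representation
$$f_R(z)=\mathbb E\prod_{u=1}^dk(\alpha,G_u^R,z_u),$$
where $k$ is measurable and each $k(\alpha,g,\cdot)$ is a probability density. For $m\in\mathcal H_1$, define
$$q_{\alpha,m}(z)=\int k(\alpha,g+m,z)\,\gamma(dg).$$
This is the law of one observation after the latent vector has been shifted by $m$.

**Theorem 1.** *Suppose that the likelihood has a latent form. Suppose also that there are a Borel set $A$ and constants $M,\delta>0$ with the following property. For every $\varepsilon>0$ there are $a,b\in\mathcal H_1$ with $|a|,|b|\le M$ such that, with positive probability,*
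$$\|q_{\alpha,a+b}-q_{\alpha,a-b}\|_{L^1(\lambda)}<\varepsilon\quad\text{and}\quad|q_{\alpha,a+b}(A)-q_{\alpha,a}(A)|>\delta. \tag{2}$$
*Then the likelihood is intractable.*

**Remark 1.** Condition (2) says that two shifts explain the same data, while their midpoint does not. A large block of sites carrying such data behaves like a binary variable, and the correlation matrix can impose linear constraints on these variables. The main work is to show that the infinitely many other latent directions offer no cheaper explanation of the data.

**Theorem 2.** *For every correlation model with no nugget, at least one of the following holds.*

*(i) For some rational threshold $x_0$, the likelihood of the exceedance pattern is intractable.*

*(ii) The model is a mixture of monotone transforms of Gaussian vectors. That is, $P_R$ is the law of $(\Psi(\alpha,W_u))_{u\le d}$, where $\Psi(\alpha,\cdot)$ is nondecreasing and, given $\alpha$, the vector $W$ is centered Gaussian with*
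$$\operatorname{Cov}(W_u,W_v\mid\alpha)=\sum_{p\ge1}w_p(\alpha)R_{uv}^p,\qquad w_p\ge0,\quad\sum_pw_p=1.$$

Both theorems are proved in Appendix A.3.

## 4 Intractability for max-stable models

The two copies in (1) can be interchanged without changing the data. This symmetry supplies condition (2).

**Theorem 3.** *Let $(P_R)$ be a max-stable correlation model.*

*(i) If $\vartheta$ is constant, then $P_R=P_I$ for all $R$. In particular, the model is exchangeable.*

*(ii) If $\vartheta$ is not constant, the likelihood of the exceedance pattern is intractable for every threshold $x_0>0$. If the $P_R$ have densities on $(0,\infty)^d$ and the bivariate ones are locally bounded, the likelihood of $X$ is also intractable.*

*Proof.* (i) Apply Proposition 1(i) with $r_0=0$, and put $\varphi(\alpha,g)=K(\alpha,g;(0,x])$. For independent $G_1,G_2\sim\gamma$,
$$\mathbb E\big(\varphi(\alpha,G_1)-\varphi(\alpha,G_2)\big)^2=2e^{-\vartheta(r_1)/x}-2e^{-\vartheta(0)/x}=0.$$
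Hence $K$ does not depend on $g$, and $P_{R^*}=P_I$. Every positive definite correlation matrix has the form $R^*$ when $r_1$ is close to 1.

(ii) Let $Z^\circ$ be $X/2$ or its exceedance pattern, and let $A$ be $(0,x_0]$ or $\{0\}$ accordingly. By (1), $Z$ is distributed as the maximum of two independent copies of $Z^\circ$.

*Step 1: a latent form for $Z^\circ$.* Apply Proposition 1(i) with $(r_0,r_1)=(1/2,1/4)$. It suffices to prove intractability for the family $R\mapsto P_{R^*}$.

For exceedance patterns the kernel trivially has a density. In the other case we use $\mathbb E[K\otimes K]=P_{3/4}$, where both factors have the same argument. Split a compact interval into $2^l$ equal parts $I$. Local boundedness of the density of $P_{3/4}$ gives
$$\sup_l\mathbb E\sum_IK(I)^2/|I|<\infty.$$
The sums increase with $l$, so the martingale of dyadic densities is almost surely bounded in $L^2$. Thus $K$ is absolutely continuous, after a change on a null set. Put $\psi_\alpha(m)=q_{\alpha,m}(A)$.

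*Step 2: a shift that has an effect.* Let
$$\Gamma(\rho)=P_\rho(Z_1^\circ,Z_2^\circ\in A)=e^{-\vartheta(\rho)/(2x_0)}.$$
Proposition 1(i) with $r_0=0$ and the Hermite expansion show that $\Gamma$ is a power series on $(-1,1)$ with nonnegative coefficients. It is not constant, so $\Gamma'(1/2)>0$.

For the kernel of Step 1, the same expansion identifies the coefficient of $\rho$ in $\Gamma(1/2+\rho/4)$ as $\mathbb E|\nabla\psi_\alpha(0)|^2$, with the gradient taken in $\mathcal H_1$. So for some basis vector $e\in\mathcal H_1$, the function $s\mapsto\psi_\alpha(se)$ is non-constant with positive probability. Its logarithm is then finite, continuous, non-constant and bounded above, so it is not affine. By countability, there are rational multiples $a,b$ of $e$ and $\delta>0$ such that
$$|\psi_\alpha(a+b)\psi_\alpha(a-b)-\psi_\alpha(a)^2|>2\delta \tag{3}$$
with positive probability.

*Step 3: interchanging the copies.* Taking the maximum of two independent copies gives a latent form for $Z$, with latent variables $(\alpha',\alpha'')$ and $(g',g'')$. We identify $\Omega^2$ with $\Omega$, preserving orders. The shift $(m',m'')$ produces the law $q_{\alpha',m'}\vee q_{\alpha'',m''}$ of the maximum of two independent draws.

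Fix $\varepsilon\in(0,\delta)$. Since $L^1(\lambda)$ is separable, the event (3) has a subset of positive probability on which each of $q_{\alpha,a}$ and $q_{\alpha,a\pm b}$ varies by less than $\varepsilon/2$ in $L^1$. Let $\alpha'$ and $\alpha''$ both lie in this subset, and take the shifts $\tilde a=(a,a)$ and $\tilde b=(b,-b)$.

The laws at $\tilde a+\tilde b$ and $\tilde a-\tilde b$ are
$$q_{\alpha',a+b}\vee q_{\alpha'',a-b}\quad\text{and}\quad q_{\alpha',a-b}\vee q_{\alpha'',a+b}.$$
Because $\vee$ is commutative, they differ by less than $\varepsilon$ in $L^1$. The probabilities of $A$ at $\tilde a+\tilde b$ and $\tilde a$ are $\psi_{\alpha'}(a+b)\psi_{\alpha''}(a-b)$ and $\psi_{\alpha'}(a)\psi_{\alpha''}(a)$. By (3), these differ by more than $\delta$. Theorem 1 applies. ∎

**Remark 2.** The CDF behaves very differently. The reciprocal of $\max_uX_u/x_u$ is exponential with rate $V(x)$. Thus $O(\varepsilon^{-2})$ simulations give $V(x)$ to relative error $\varepsilon$, whatever the dimension. For every non-exchangeable max-stable correlation model that can be simulated in polynomial time, the CRPS criterion of Yuen and Stoev (2014) can therefore be approximated efficiently, while the likelihood is intractable.

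**Remark 3.** The hard instances are not degenerate. The data lie in a fixed compact set, the matrices $R^*$ have eigenvalues at least $1/4$, and their off-diagonal entries are $1/2+o(1)$.

They also arise from stationary correlation functions in the plane. By (5) below, the entrywise sine of $\frac\pi4(R+I)$ is positive definite for large $d$. By the arcsine law for signs of Gaussian variables, $(R+I)/2$ is then an interior point of the convex hull of $\{ss^\top:s\in\{\pm1\}^d\}$, and hence so is $R^*$. Take any sites whose first coordinates $t_u$ are rationally independent. By Kronecker's theorem, the matrices $(\cos\omega(t_u-t_v))_{u,v}$ approximate every $ss^\top$. So $R^*$ is a convex combination of such matrices.

## 5 Examples

### 5.1 Example: multivariate logistic model

The logistic law does not depend on $R$, and its density is computable in polynomial time (Shi 1995). Theorem 3 shows that this tractability is lost under every consistent max-stable extension that lets pairwise dependence vary with $R$.

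### 5.2 Example: spectrally Gaussian models

For any non-constant $h$ we have $\vartheta(0)>1=\lim_{\rho\uparrow1}\vartheta(\rho)$, so Theorem 3(ii) applies. The Schlather, extremal-$t$ and Brown–Resnick models have continuous densities, and their full likelihoods are therefore intractable.

### 5.3 Example: Gaussian copulas and their maxima

For the Gaussian copula, the probability of an exceedance pattern is a log-concave integral. It can be approximated in randomized polynomial time (Applegate and Kannan 1991), so alternative (ii) of Theorem 2 cannot be removed.

On the other hand, the proof of Theorem 3(ii) uses max-stability only to write the data as the maximum of two independent copies. It shows that the componentwise maximum of just two independent $N(0,R)$ vectors already has an intractable likelihood.

## 6 Discussion

A max-stable model that accepts arbitrary correlation matrices cannot both use them and have a tractable likelihood, unless NP ⊂ P/poly. A tractable model has to restrict its dependence parameters or give up consistency under marginalization. Otherwise, inference that is to run in polynomial time on all inputs needs a different criterion, such as the CRPS. Theorem 2 shows that, for exceedance data and without a nugget, giving up max-stability helps only if one moves to Gaussian mixtures.

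These are worst-case results, with a margin $c$ that depends on the model and may be small. They do not show that estimation is hard for typical data drawn from the model. They cover unrestricted stationary correlations in the plane, but not a fixed isotropic family such as the planar Matérn class. Finally, we do not claim that every mixture in Theorem 2(ii) is tractable.

## Appendix A: Proofs

### A.1 Gaussian preliminaries

For a diagonal operator $D$ with entries in $[0,1]$, put $\bar D=(I-D^2)^{1/2}$ and
$$U_D\varphi(g)=\int\varphi(Dg+\bar Dy)\,\gamma(dy).$$
The operator $U_D$ multiplies a Hermite monomial of degree $k$ by the product of the $k$ corresponding entries of $D$.

For $\varphi\in L^2(\gamma)$ and $m\in\mathcal H$, the Cameron–Martin formula gives
$$\psi_\varphi(m):=\int\varphi(g+m)\,\gamma(dg)=\sum_{k\ge0}\frac{\langle H_k,m^{\otimes k}\rangle}{\sqrt{k!}}. \tag{4}$$
Here $H_k$ are the symmetric Hermite coefficient tensors of $\varphi$, with $\sum_k\|H_k\|^2=\|\varphi\|_2^2$.

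We use three published results.

- **(G1)** (Borell 1975) If $\gamma(\mathcal G)\ge1/2$, then $\mathcal G+\{h\in\mathcal H:|h|\le r\}$ has measure at least $1-e^{-r^2/2}$.
- **(G2)** (Borell 1982) If $f\ge0$ and $0\le D\le t<1$, then $\exp\int\log U_Df\,d\gamma\ge\|f\|_{1-t^2}$. Borell's inequality is the case $D=tI$. The general case follows from $U_D=U_{D/t}U_{tI}$ and Jensen's inequality.
- **(G3)** (Nualart and Peccati 2005; Peccati and Tudor 2005) Consider a sequence of vectors of multiple Wiener integrals of fixed orders. If the covariances converge and all nontrivial self-contractions of the kernels tend to zero, the limit is jointly Gaussian.

**Lemma 1.** *Let $\varphi:\Omega\to[0,1]$ be measurable.*

*(i) There is a positive operator $T$ on $\mathcal H$ with trace at most 1 such that*
$$|\psi_\varphi(m)-\psi_\varphi(m')|\le\Lambda(\varrho)\|m-m'\|_T\quad\text{for }|m|,|m'|\le\varrho.$$
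*Here $\|w\|_T^2=\langle w,Tw\rangle$, and $\Lambda(\varrho)$ depends only on $\varrho$.*

*(ii) If $0\le D\le t\le1/2$, there is $\Delta\ge0$ with $\int\Delta^2d\gamma\le t^2$ such that, for almost every $g$ and all $m\in\mathcal H$,*
$$\Big|\int\varphi(Dg+m+\bar Dy)\,\gamma(dy)-\psi_\varphi(m)\Big|\le\Delta(g)e^{3|m|^2}.$$

*Proof.* (i) Define $\|w\|_T^2=\sum_{k\ge1}\|H_k(w,\cdot)\|^2$. The trace is $\sum_{k\ge1}\|H_k\|^2\le1$. Differentiating (4) and applying Cauchy–Schwarz gives the claim with $\Lambda(\varrho)^2=\sum_{k\ge1}k^2\varrho^{2k-2}/k!$.

(ii) Put $\varphi_g(y)=\varphi(Dg+\bar Dy)$ and $\bar\varphi=\int\varphi_g\,\gamma(dg)$. The difference to be bounded is $\psi_{\varphi_g-\bar\varphi}(\bar D^{-1}m)$. By (4) and Cauchy–Schwarz, it is at most $\Delta(g)\exp(2|\bar D^{-1}m|^2)$, where $\Delta(g)=\|U_{I/2}(\varphi_g-\bar\varphi)\|_2$. Also $|\bar D^{-1}m|^2\le\frac43|m|^2$. Finally,
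$$\int\Delta^2d\gamma=\langle\varphi,(U_{D^2+\bar D^2/4}-U_{\bar D^2/4})\varphi\rangle.$$
The entries of both diagonal operators are at most $1/2$ and differ by at most $t^2$. So on degree $k$ the eigenvalues differ by at most $k2^{1-k}t^2\le t^2$. ∎

### A.2 Proof of Proposition 1

Call a field on $\mathbb S$ *isotropic* if its finite-dimensional laws depend only on Gram matrices. Let $(G_v)_{v\in\mathbb S}$ be the Gaussian field whose finite-dimensional laws are those of $G^R$.

**Lemma 2.** *An isotropic, stochastically continuous field $(Y_v)_{v\in\mathbb S}$ with values in a Polish space has the finite-dimensional laws of $F(\alpha,G_v)$ for some measurable $F$.*

*Proof.* A Borel embedding reduces the claim to values in $[0,1]$. It preserves stochastic continuity by Lusin's theorem, since all $Y_v$ have the same law.

Fix a countable dense set $\mathbb S_0\subset\mathbb S$. For $\varphi:\Omega\to[0,1]$, let $\mathrm{Law}(\varphi)$ be the law of $(\varphi(G_v))_{v\in\mathbb S_0}$. This is a continuous map from a closed subset of $L^2(\gamma)$ into a compact metric space. Let $e_l(\varphi)$ be the squared norm of the Hermite components of $\varphi$ of degree above $l$.

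*Step 1.* Suppose that the functions $\varphi_m:\Omega\to[0,1]$ depend only on order-one coordinates and that $\sup_me_l(\varphi_m)\to0$ as $l\to\infty$. We show that every limit point of $\mathrm{Law}(\varphi_m)$ lies in the range of Law. The idea is that of De and Servedio (2014).

Take limits along an ultrafilter that gives this limit point. Let $E_k$ be the Hilbert space of $L^2$-bounded sequences in the $k$th Wiener chaos of the order-one coordinates, with inner product $\lim\mathbb Ex_my_m$. Call $x\in E_k$, $k\ge1$, *primitive* if it is orthogonal to all products $yz$ with $y\in E_i$, $z\in E_{k-i}$ and $0<i<k$.

For a primitive $x$, every nontrivial matrix flattening of the kernel of $x_m$ has operator norm tending to zero. So its self-contractions tend to zero. By (G3), for orthonormal primitives $x^{p,j}\in E_p$, the variables $x_m^{p,j}(G_v)$ converge jointly in law to the coordinates $G_v^{p,j}$. Moments converge too, by hypercontractivity.

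By induction on $k$, each element of $E_k$ is a limit of polynomials in primitives that lie in $E_0\oplus\dots\oplus E_k$. Indeed, it is a primitive plus a limit of sums of top-degree parts of products $yz$. Such a part differs from $yz$ by terms of lower degree. Approximations of $y$ and $z$ can be multiplied, because the $L^2$ and $L^4$ norms are equivalent in bounded degree.

The tail condition now makes $(\varphi_m)$ an $L^2$-limit of polynomials in countably many orthonormal primitives. Read as functions on $\Omega$, these polynomials are Cauchy in $L^2(\gamma)$. Their limit $\varphi$ takes values in $[0,1]$ and satisfies $\mathrm{Law}(\varphi)=\lim\mathrm{Law}(\varphi_m)$.

*Step 2.* Take a measurable version of $Y$ on the unit sphere of $\mathbb R^m$. Define the random function $\varphi_m(g)=Y_{g_{[m]}/|g_{[m]}|}$, where $g_{[m]}$ consists of the first $m$ order-one coordinates. By the law of large numbers and stochastic continuity, $\mathbb E\,\mathrm{Law}(\varphi_m)$ converges to the law of $(Y_v)_{v\in\mathbb S_0}$.

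Moreover, $\mathbb E(\varphi_m(G_v)-\varphi_m(G_w))^2\to0$ as $\langle v,w\rangle\to1$, uniformly in $m$. Hence $\sup_m\mathbb Ee_l(\varphi_m)\to0$. Choose $l_i$ so that this supremum is at most $4^{-i}$ at $l=l_i$. Then, with probability at least $1-2^{1-j}$, we have $e_{l_i}(\varphi_m)\le2^{-i}$ for all $i\ge j$.

By Step 1 and the portmanteau theorem, any limit in distribution of $\mathrm{Law}(\varphi_m)$ lies almost surely in the range of Law. By measurable selection it equals $\mathrm{Law}(F(\alpha,\cdot))$ for a jointly measurable $F$. The fields $Y_v$ and $F(\alpha,G_v)$ agree in law on $\mathbb S_0$, and hence on $\mathbb S$ by stochastic continuity. ∎

*Proof of Proposition 1.* Part (ii) is Lemma 2. For (i), Kolmogorov's theorem provides variables $X_{v,l}$, $(v,l)\in\mathbb S\times\mathbb N$, that follow the model with parameter $r_0+r_1\langle v,w\rangle$ between distinct indices $(v,l)$ and $(w,l')$.

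By de Finetti's theorem, the empirical measure of $(X_{v,l})_l$ converges to a random law $Q_v$. Averaging over the second indices gives $P_{R^*}=\mathbb E\bigotimes_uQ_{v_u}$, where $R$ is the Gram matrix of $(v_u)$. The field $(Q_v)$ is isotropic. It is stochastically continuous because $P_\rho$ is weakly continuous. Apply Lemma 2 to it. ∎

### A.3 Proofs for Section 3

A *label cover instance* is a regular graph with vertex set $\mathcal V$, together with maps $\pi_{e,v}:[L]\to[L']$ for each edge $e$ and each of its endpoints $v$. A labeling $\ell:\mathcal V\to[L]$ *satisfies* $e=\{v,w\}$ if $\pi_{e,v}(\ell(v))=\pi_{e,w}(\ell(w))$. We use the following theorem of Guruswami et al. (2016), in the form stated by Briët et al. (2017, Section 2).

**(LC)** For all $\zeta,\omega>0$ there are constants $L,L'$, and a constant $J$ depending only on $\zeta$, such that it is NP-hard to distinguish between:

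- YES instances, in which some labeling satisfies every edge;
- NO instances, in which every labeling satisfies less than a fraction $\zeta$ of the edges.

In these instances every $\pi_{e,v}$ is at most $J$-to-one. Also, for every $v$ and $j\ne j'$, at most a fraction $\omega$ of the edges at $v$ have $\pi_{e,v}(j)=\pi_{e,v}(j')$.

Given an instance, put $n=2^L|\mathcal V|$. We introduce $n$ *test blocks* indexed by $(v,\sigma)\in\mathcal V\times\{\pm1\}^L$, and $n$ *control blocks*. Consider numbers $y_0$ and $y_{v,j}$ such that
$$\sum_{j\in\pi_{e,v}^{-1}(l)}y_{v,j}=\sum_{j\in\pi_{e,w}^{-1}(l)}y_{w,j}\quad\text{for all }e=\{v,w\}\text{ and }l\in[L'].$$
Let $\mathcal L\subset\mathbb R^{2n}$ be the subspace of vectors that equal $y_0$ on every control block and $y_0+\sum_j\sigma_jy_{v,j}$ on the test block $(v,\sigma)$. Elements of $\mathcal L\otimes\mathcal H_1$ have the same description with $y_0,y_{v,j}\in\mathcal H_1$.

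The next lemma is a vector balancing argument in the style of Beck and Fiala (1981) and Bansal et al. (2019).

**Lemma 3.** *Let $T$ be positive with trace at most 1, let $\sum_{j\le L}|y_j|^2\le C^2$, and let $r\in\mathbb N$. There are signs $\sigma_j$ such that $S=\sum_j\sigma_jy_j$ satisfies*
$$|S|\le2C,\qquad\|S\|_T\le(4r+4)\max_j\|y_j\|_T+2C/\sqrt r.$$

*Proof.* We may assume that all $y_j\neq0$. Let $P$ project onto the top $r$ eigenvectors of $T$. Define the quadratic form
$$\Xi(x)=\Big|\sum_jx_jy_j\Big|^2-2\sum_jx_j^2|y_j|^2.$$
Maximize $|x|^2$ over $x\in[-1,1]^L$ subject to $P\sum x_jy_j=0$ and $\Xi(x)\le0$. Call coordinate $j$ *free* if $|x_j|<1$, and let $f$ be the number of free coordinates.

The Gram matrix of the normalized free vectors has trace $f$, so at most $f/2$ of its eigenvalues exceed 2. Thus $\Xi\le0$ on a subspace of dimension at least $f/2$ supported on the free coordinates. If $f>2r+2$, this subspace contains some $w\ne0$ that is $\Xi$-orthogonal to $x$ and satisfies $P\sum w_jy_j=0$. Both $x\pm\epsilon w$ are then feasible for small $\epsilon$, which contradicts maximality. So $f\le2r+2$.

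Take independent signs with means $x_j$. Then $\mathbb E|S|^2\le3C^2$, so some outcome has $|S|\le2C$. For this outcome, $PS=P\sum_{j\text{ free}}(\sigma_j-x_j)y_j$ and $\|(I-P)S\|_T\le|S|/\sqrt r$. The second bound follows. ∎

**Lemma 4.** *For all $\kappa,\delta>0$ there are $\varrho$ and a choice of $\zeta,\omega$ in (LC) with the following property. Take any NO instance, any measurable $\varphi:\Omega\to[0,1]$, and any $m\in\mathcal L\otimes\mathcal H_1$ with $\sum_i|m_i|^2\le2n\kappa$. Then $|y_0|\le\varrho$, and at least $|\mathcal V|/10$ test blocks $i$ satisfy*
$$|m_i|\le\varrho\quad\text{and}\quad|\psi_\varphi(m_i)-\psi_\varphi(y_0)|\le\delta/8.$$

*Proof.* Put $C^2=20\kappa$ and $\varrho=3C$. Choose $r$ and $\tau>0$ such that
$$\Lambda(\varrho)\big((4r+4)\tau+2C/\sqrt r\big)\le\delta/8.$$
Put $s=\lceil9C^2/\tau^2\rceil$, then $\zeta=2/(5s^2)$, and then $\omega=1/(10s^2J^4)$. Let $T$ be as in Lemma 1(i).

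We have
$$\sum_i|m_i|^2=2n|y_0|^2+2^L\sum_{v,j}|y_{v,j}|^2.$$
So $|y_0|^2\le\kappa$, and at least $9/10$ of the vertices satisfy $\sum_j|y_{v,j}|^2\le C^2$. Call such a vertex *heavy* if $\|y_{v,j_v}\|_T>\tau$ for some label $j_v$. If it is not heavy, Lemmas 1(i) and 3 show that one of its blocks has the required property. Hence, if the conclusion fails, at least $4/5$ of the vertices are heavy.

For a heavy vertex $v$, define
$$S_v=\{j:\|y_{v,j}\|_T>\tau/3\},\qquad S_v'=\{j:\|y_{v,j}\|_T>\tau/(3J)\}.$$
Since $\|\cdot\|_T\le|\cdot|$, these sets have sizes at most $s$ and $sJ^2$. By the choice of $\omega$, the map $\pi_{e,v}$ is injective on $S'_v$ for all but $1/10$ of the edges at $v$. By regularity, at least $2/5$ of all edges have two heavy endpoints and both maps injective in this sense.

Take such an edge $e=\{v,w\}$ and put $l=\pi_{e,v}(j_v)$. The sum over $\pi_{e,v}^{-1}(l)$ has $T$-norm above $2\tau/3$, and it equals the sum over $\pi_{e,w}^{-1}(l)$. In the latter sum, labels outside $S_w'$ contribute at most $\tau/3$, and at most one label lies in $S'_w$. So $\pi_{e,w}^{-1}(l)$ contains a label of $S_w$.

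Labeling each heavy vertex uniformly from $S_v$ therefore satisfies, in expectation, at least a fraction $2/(5s^2)=\zeta$ of the edges. This is impossible for a NO instance. ∎

*Proof of Theorem 1.* Choose the constants in the following order:

1. Put $\kappa=4M^2+8$, and take the parameters of (LC) from Lemma 4.
2. Put $\eta=2^{-L}/10$, and take an integer $\beta\ge32\kappa/(\eta\delta^2)$.
3. Put $\varepsilon=\min(\delta/8,1/(2\beta))$, and take $a,b$ as in (2).

Below, $n$ is large.

*Step 1: the correlation matrix.* Each block has $N=n^2$ sites, so $d=2nN$. Let $\Pi$ be the orthogonal projection onto $\mathcal L$. Put $t^2=\beta/N$ and $B=t^2\Pi$. Distinct sites in blocks $i$ and $i'$ are given correlation $B_{ii'}$, so that
$$R=B\otimes\mathbf 1\mathbf 1^\top+\operatorname{diag}(1-B_{ii})\otimes I_N. \tag{5}$$
This matrix is rational, positive definite and computable in polynomial time.

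Write $B^{\circ p}$ for the entrywise power, which satisfies $\|B^{\circ p}\|\le t^{2p}$ by Schur's inequality. Let $\xi^{p,j}$ be independent standard Gaussian vectors in $\mathbb R^{2n}$, and put $W^{p,j}=(B^{\circ p})^{1/2}\xi^{p,j}$. This defines $W_i\in\Omega$ for each block $i$.

Let $D_i$ multiply the coordinates of order $p$ by $B_{ii}^{p/2}$. Then $0\le D_i\le t$, and $W_i$ is distributed as $D_ig$ with $g\sim\gamma$. We can realize $G^R$ at the sites of block $i$ as $W_i+\bar D_iy$, with an independent $y\sim\gamma$ at each site. Given $\alpha$ and $\xi$, the observations are thus independent, with density
$$k_i(W_i,z)=\int k(\alpha,W_i+\bar D_iy,z)\,\gamma(dy)$$
in block $i$.

*Step 2: a data distribution that depends on the instance only through $n$.* Put
$$q^{(n)}_{\alpha,m}(z)=\|k(\alpha,\cdot+m,z)\|_{L^{1-t^2}(\gamma)}.$$
This increases to $q_{\alpha,m}(z)$ as $n\to\infty$. By (2) and monotone convergence, we can fix $n_0$, a compact set $\mathcal Z_0$, and a set $\mathcal B$ of values of $\alpha$ with positive probability, such that for $\alpha\in\mathcal B$ condition (2) holds and both
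$$\mathbf 1_{\mathcal Z_0}\min\big(q^{(n_0)}_{\alpha,a+b},\,q^{(n_0)}_{\alpha,a-b}\big)\quad\text{and}\quad\mathbf 1_{\mathcal Z_0}\,q^{(n_0)}_{\alpha,a}$$
have mass above $1-\varepsilon$. Normalize these to probability densities $\mu_\alpha$ and $\nu_\alpha$. Then
$$|\mu_\alpha(A)-\nu_\alpha(A)|\ge\delta-2\varepsilon\ge3\delta/4.$$

Draw $\alpha$ conditionally on $\mathcal B$. Then draw independent observations from $\mu_\alpha$ in the test blocks and from $\nu_\alpha$ in the control blocks. Let $\bar P$ be the resulting law of the data and $\bar f$ its density.

Let $\mathcal E$ be the event that the frequency of $A$ in every test block differs by at least $\delta/2$ from its frequency in every control block. Hoeffding's inequality gives $\bar P(\mathcal E)\to1$.

*Step 3: YES instances.* Let $\ell$ satisfy every edge. Take $y_0=a$ and $y_{v,j}=b\,\mathbf 1\{j=\ell(v)\}$. The resulting $m\in\mathcal L\otimes\mathcal H_1$ equals $a$ on control blocks and $a\pm b$ on test blocks.

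Shifting $\xi$ by $h=m/t$ shifts $W$ by $m$, and $|h|^2\le4M^2d/\beta$. Write $i(u)$ for the block of site $u$. The Cameron–Martin formula, Jensen's inequality and (G2) give, for fixed $\alpha$ and almost every $z$,
$$\begin{aligned}\mathbb E_\xi\prod_uk_{i(u)}(W_{i(u)},z_u)&\ge\exp\Big(-\frac{|h|^2}2+\sum_u\mathbb E_\xi\log k_{i(u)}(W_{i(u)}+m_{i(u)},z_u)\Big)\\&\ge e^{-2M^2d/\beta}\prod_uq^{(n)}_{\alpha,m_{i(u)}}(z_u).\end{aligned}$$
Integrate over $\alpha\in\mathcal B$ and use $(1-\varepsilon)^d\ge e^{-d/\beta}$. For large $n$ this yields
$$f_R\ge e^{-(2M^2+2)d/\beta}\,\bar f\quad\text{almost everywhere}. \tag{6}$$

*Step 4: NO instances.* Fix any $\alpha$, and put $\varphi(g)=\int_Ak(\alpha,g,z)\,\lambda(dz)$. Let $\Delta_i$ be the variable of Lemma 1(ii) for block $i$. By Markov's inequality, the set
$$\mathcal G=\{\xi:\Delta_i\le2\sqrt{\beta/n}\text{ for all }i\}$$
has probability at least $1/2$. By (G1), outside an event of probability $e^{-\kappa d/(2\beta)}$, we can write $\xi=\xi'+h$ with $\xi'\in\mathcal G$ and $|h|^2\le\kappa d/\beta$.

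For such $\xi$ we have $W(\xi)=W(\xi')+m+m^+$. Here $m\in\mathcal L\otimes\mathcal H_1$, the vector $m^+$ involves only orders $p\ge2$, and
$$\sum_i|m_i|^2\le t^2|h|^2\le2n\kappa,\qquad\sum_i|m_i^+|^2\le t^4|h|^2\le2\kappa\beta/n.$$
By Lemma 1, in every block with $|m_i|\le\varrho$ the conditional probability of $A$ is $\psi_\varphi(m_i)+o(1)$. The error is uniform in $\alpha$, $\xi$ and the instance. By Lemma 4, there are at least $\eta n$ test blocks in which this probability is within $\delta/4$ of that in every control block.

Pair these test blocks with distinct control blocks. On $\mathcal E$, the difference of frequencies in each pair deviates from its conditional mean by at least $\delta/4$. Given $\alpha$ and $\xi$, the pairs are independent, and each deviation has probability at most $2e^{-N\delta^2/16}\le e^{-N\delta^2/32}$. So $\mathcal E$ has conditional probability at most
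$$e^{-\eta\delta^2d/64}\le e^{-\kappa d/(2\beta)}.$$
Altogether, $\int_{\mathcal E}f_R\le2e^{-\kappa d/(2\beta)}$. Since $\kappa/2=2M^2+4$,
$$\bar P\big(f_R\ge e^{-(2M^2+3)d/\beta}\,\bar f\big)\le\bar P(\mathcal E^c)+2e^{-d/\beta}\to0, \tag{7}$$
uniformly over NO instances.

*Step 5: circuits.* Take a YES instance and a NO instance with the same $n$. By (6) and (7), for $z\sim\bar P$, the matrix of the YES instance has the larger likelihood, by a factor above $e^{d/\beta}$, with probability $1-o(1)$. An algorithm for the comparison problem with margin $1/\beta$ therefore selects the YES instance with probability at least $0.6$.

The law $\bar P$ is the same for all these pairs. As in Adleman (1978), take a majority vote over polynomially many independent draws of the data and the random bits. Some fixed choice of draws is then correct for all such pairs of description length at most $l$. The algorithm reads only polynomially many digits, so these draws can be built into a circuit of size polynomial in $l$.

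We finish with the argument of Ko (1983). Present each pair of instances to the circuit in lexicographic order, and say that the selected instance *beats* the other. In any nonempty set of YES instances, some member is beaten by at least half of the others. Repeating this choice gives a set $\mathcal D$ of $O(l)$ YES instances such that every YES instance lies in $\mathcal D$ or beats a member of $\mathcal D$. No NO instance beats a member of $\mathcal D$.

Doing this for each $n$ gives polynomial-size circuits for the NP-hard problem (LC). Hence NP ⊂ P/poly. ∎

*Proof of Theorem 2.* Assume that (i) fails, and take $F$ from Proposition 1(ii). Fix a rational $x_0$ and put $\varphi=\mathbf 1\{F(\alpha,\cdot)\le x_0\}$.

*Step 1: a latent form that shifts all orders.* For rational $\rho\in(0,1)$, consider the subfamily $R\mapsto P_{\rho\mathbf 1\mathbf 1^\top+(1-\rho)R}$. Put $c_{pl}^2=\binom pl\rho^{p-l}(1-\rho)^l$. By the binomial theorem, its latent coordinates can be realized as
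$$\rho^{p/2}g_0^{p,j}+\sum_{l=1}^pc_{pl}\,\tilde G_u^{l,(p,j)}.$$
Here $g_0\sim\gamma$ is common to all sites, and $\tilde G$ is an independent copy of $G^R$ whose second index has been relabeled as a pair. This gives a latent form for the exceedance pattern, with mixing variable $(\alpha,g_0)$.

Let $D$ multiply order $p$ by $\rho^{p/2}$, and put $\varphi_\rho(y)=\varphi(Dg_0+\bar Dy)$. Under an order-one shift $a$, the probability of no exceedance at a site is $\psi_{\varphi_\rho}(\tilde a)$, where
$$\tilde a^{p,j}=c_{p1}\,a^{(p,j)}/\sqrt{1-\rho^p}.$$
The map $a\mapsto\tilde a$ is bounded and linear, with dense range in $\mathcal H$.

*Step 2: almost surely, $\psi_{\varphi_\rho}$ is monotone on every line.* Suppose not. By continuity and separability, there is a fixed segment of shifts on which the function is non-monotone with positive probability.

On this event, the function or its negative has a superlevel set with a connected component that avoids both ends of the segment. The endpoints of this component have equal values, and its midpoint has a different value. For some $\delta>0$, the discrepancy exceeds $\delta$ with positive probability.

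Given $\varepsilon$, approximate these endpoints by rational points of the segment. By countability, some fixed pair $a\pm b$ satisfies (2) with positive probability, and $|a|,|b|$ are bounded independently of $\varepsilon$. Theorem 1 then gives (i), a contradiction.

*Step 3: $\varphi$ is the indicator of a half-space.* By Step 2, each nontrivial set $\{\psi_{\varphi_\rho}>c\}$ is open and convex, with convex complement. It is therefore a half-space, and nested half-spaces have a common normal $u$. By (4), each Hermite tensor of $\varphi_\rho$ is a multiple of $u^{\otimes k}$. So $\varphi_\rho$ is a function of one linear functional.

Such functions form a closed subset of $L^2(\gamma)$. Indeed, convergence of rank-one tensors to a nonzero limit forces their directions to converge up to sign. As $\rho\downarrow0$, we have $\varphi_\rho\to\varphi$ in $L^2(\gamma)$, in probability over $g_0$. Hence $\varphi=\mathbf 1_{A_0}(\langle u,\cdot\rangle)$ almost everywhere, for a unit vector $u$ and a Borel set $A_0\subset\mathbb R$.

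Step 2 now says that the convolution of $\mathbf 1_{A_0}$ with $N(0,|\bar Du|^2)$ is monotone. As $\rho\uparrow1$, this variance tends to zero. So, up to a null set, $A_0$ is a half-line, the empty set or the whole line.

*Step 4: conclusion.* For almost every $\alpha$, the sets $\{F(\alpha,\cdot)\le x_0\}$, $x_0\in\mathbb Q$, are thus nested half-spaces or trivial, up to null sets. The nontrivial ones share a normal. Therefore
$$F(\alpha,g)=\Psi(\alpha,\langle u_\alpha,g\rangle)\quad\text{almost everywhere},$$
with $\Psi(\alpha,\cdot)$ nondecreasing.

Both objects can be chosen measurably. Take $u_\alpha$ to be the normalized first Hermite coefficient of $\arctan F(\alpha,\cdot)$, or a fixed unit vector if $F(\alpha,\cdot)$ is constant. Take $\Psi(\alpha,\cdot)$ to be the conditional quantile function composed with the normal CDF. Then (ii) holds with $W_v=\langle u_\alpha,G_v^R\rangle$ and $w_p=\sum_j(u_\alpha^{p,j})^2$. ∎
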